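\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[authoryear]{natbib}
\usepackage[parfill]{parskip}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\def\bbR{\mathbb{R}}
\def\bbE{\mathbb{E}}
\def\bbP{\mathbb{P}}
\def\bbZ{\mathbb{Z}}
\def\tA{\mathcal{A}}
\def\tC{\mathcal{C}}
\def\tE{\mathcal{E}}
\def\tF{\mathcal{F}}
\def\tP{\mathcal{P}}
\def\tY{\mathcal{Y}}
\def\one{\mathbf{1}}
\def\MSE{\textup{MSE}}
\def\Rate{\textup{Rate}}
\def\Barr{\textup{Barrier}}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\title{Computational Rates for Permuted Smooth Tensor Estimation without Monotonicity}
\author{Claude}
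\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the denoising of an order-$m$, $d$-dimensional tensor that is $\alpha$-H\"older smooth after an unknown reordering of its indices. Lee and Wang found the minimax rate of this problem, and attained it either by exhaustive search or under a monotonicity assumption. We give a polynomial-time estimator that assumes only smoothness. It attains the minimax rate $d^{-2m\alpha/(m+2\alpha)}$ whenever $\alpha<m(m-1)/(2m+2)$, a range that includes Lipschitz tensors of every order $m\geq4$. Above this threshold, its error is $d^{-(m-1)/2}\sqrt{\log d}$ for $\alpha<(m-1)/2$, and $d^{-m\alpha/(2\alpha+1)}$ for larger $\alpha$. We prove that polynomials of polylogarithmic degree cannot improve any of these exponents, for any $m\geq 2$ and $\alpha>0$. The lower bound holds on the fixed grid design. It also holds for random graphs, where it closes the polynomial gap between the spectral upper bound of Xu and the low-degree lower bound of Luo and Gao for H\"older graphons.
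\end{abstract}

\noindent{\it Keywords:} Tensor denoising, latent permutation, semidefinite programming, low-degree polynomials, statistical-computational gap, graphon.

\section{Introduction}\label{sec:intro}
Many multiway datasets, such as ratings collected in several contexts or interactions among groups of people, are indexed by objects that come in no meaningful order. Similar objects tend to produce similar entries, so the data would look smooth if the objects were listed in the right order. The permuted smooth tensor model of \citet{lee2021smooth} formalizes this idea as
\begin{equation}\label{eq:model}
\tY=\Theta\circ\pi+\tE,\qquad \Theta(i_1,\ldots,i_m)=f\left(\frac{i_1}{d},\ldots,\frac{i_m}{d}\right),
\end{equation}
where $f$ is an unknown $\alpha$-H\"older function, $\pi$ is an unknown permutation of $\{1,\ldots,d\}$, and $\tE$ is noise. Their main result is that the minimax mean squared error for $\Theta\circ\pi$ has order
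\begin{equation}\label{eq:rate}
\Rate(d)=d^{-\frac{2m\alpha}{m+2\alpha}}\vee\frac{\log d}{d^{m-1}}.
\end{equation}

The estimator behind \eqref{eq:rate} searches over all permutations. Its efficient alternative, the Borda count estimator, requires a monotonicity condition under which the order can be read from slice averages. Two questions therefore remain. For which $(m,\alpha)$ can \eqref{eq:rate} be reached efficiently on the whole smoothness class? And what is the best efficient rate for the other pairs?

\subsection{Our contributions}
We answer both questions, with hardness measured by low-degree polynomials. Define
\begin{equation}\label{eq:barrier}
\Barr(d)=d^{-\frac{m-1}{2}}\wedge d^{-\frac{m\alpha}{2\alpha+1}},\qquad \alpha_1=\frac{m(m-1)}{2(m+1)},\qquad \alpha_2=\frac{m-1}{2}.
\end{equation}
Up to logarithmic factors, our upper and lower bounds meet at the rate
\begin{equation}\label{eq:comp}
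d^{-\frac{2m\alpha}{m+2\alpha}}\vee\Barr(d)=
\begin{cases}
d^{-2m\alpha/(m+2\alpha)}, & \alpha\leq\alpha_1,\\
d^{-(m-1)/2}, & \alpha_1\leq\alpha\leq\alpha_2,\\
d^{-m\alpha/(2\alpha+1)}, & \alpha\geq\alpha_2.
\end{cases}
\end{equation}
Table~\ref{tab:comp} places this result next to earlier ones.

\begin{table}[h]
\centering
\resizebox{\textwidth}{!}{%
\begin{tabular}{l|c|c|c|c}
Method & Order & Signal class & Error rate & Polynomial time\\\hline
Least squares \citep{lee2021smooth} & any & $\alpha$-smooth & \eqref{eq:rate} & no\\
Borda count \citep{lee2021smooth} & any & $\alpha$-smooth and monotonic & \eqref{eq:rate} at best & yes\\
Double projection \citep{lee2023high} & any & analytic & $d^{-m/2}$ & yes\\
Singular value thresholding \citep{xu2018} & $2$ & $\alpha$-smooth & $d^{-2\alpha/(2\alpha+1)}$ & yes\\
Nearest neighbors \citep{sadhukhan2024} & $2$ & $\alpha$-smooth, $\alpha\leq1$ & $d^{-2\alpha/(1+\alpha)}\vee d^{-1/2}$ & yes\\
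\textbf{This paper} & any & $\alpha$-smooth & \eqref{eq:comp} & yes
\end{tabular}}
\caption{Upper bounds, with logarithmic factors suppressed. The design and noise assumptions vary between rows. Theorem~\ref{thm:lower} and the minimax bound together match the last row.}
\label{tab:comp}
\end{table}

First, we construct a semidefinite estimator that attains \eqref{eq:comp}, with an extra factor $\sqrt{\log d}$ in the middle regime only (Theorem~\ref{thm:upper}). We make exactly the assumptions of the least-squares theorem of \citet{lee2021smooth}; in particular, the noise variances may be unequal and unknown. For $\alpha<\alpha_1$ we obtain the same error rate as that theorem, in polynomial time.

Second, we prove that every estimator of degree $D\leq d^{1/4}/(2m)$ has risk at least a constant times $D^{-(m+2)}\Barr(d)$ under an explicit prior (Theorem~\ref{thm:lower}). Thus a polynomial gap to the minimax rate opens at $\alpha=\alpha_1$. The hardness result of \citet[Theorem 3]{lee2021smooth} needs $\alpha>m/2$, uses design points outside the grid model, and identifies a barrier of order $d^{-m/2}$. It rests on the hypergraphic planted clique conjecture, whereas ours is an unconditional theorem about a restricted class of estimators. Neither result formally implies the other.

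Third, we extend the results to other designs and to random graphs (Theorems~\ref{thm:design} and~\ref{thm:graph}). For H\"older graphons with $\alpha>1/2$, we raise the low-degree lower bound $d^{-(2\alpha+1)/(2\alpha+2)}$ of \citet{luo2024} to $d^{-2\alpha/(2\alpha+1)}$, which is the rate of singular value thresholding.

\subsection{Related work}
\paragraph{Spectral and neighborhood methods.} \citet{xu2018} analyzed singular value thresholding through piecewise polynomial approximation and obtained the third regime of \eqref{eq:comp} for $m=2$. Spectral methods on tensor unfoldings produce the scale $d^{-m/2}$ for low-rank and analytic signals \citep{zhang2018,lee2023high}. Our third regime combines these two mechanisms. The rate $\sqrt{\log d/d}$ for graphons goes back to the neighborhood smoothing of \citet{zhang2017}. For homoskedastic matrices with uniform latent variables and $\alpha\leq1$, the main bound stated by \citet{sadhukhan2024} optimizes to $d^{-2\alpha/(1+\alpha)}+d^{-1/2}$, so it anticipates our first two regimes when $m=2$. Their minimax corollary omits the second term, which dominates for square matrices once $\alpha>1/3$.

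\paragraph{Convex relaxations of projections.} Optimizing over the convex hull of projections with entrywise $\ell_1$ control comes from sparse principal component analysis \citep{vu2013}. Constraints on row sums and on the diagonal are familiar from semidefinite clustering \citep{peng2007,amini2018}. We use such a set to learn a smoother of arbitrary polynomial order. No eigengap or cluster separation is assumed.

\paragraph{Low-degree lower bounds.} We rely on the cumulant inequality of \citet{schramm2022}. \citet{luo2024} applied it to graphons through a block model with one within-block and one between-block probability. Our prior instead has random signs on all blocks, as in the minimax constructions of \citet{gao2015}. \citet{even2025latent} bounded cumulants in clustering and biclustering by conditioning on the labels, and their clustering threshold has two branches analogous to those in \eqref{eq:barrier}. Building on \citet{feray2018}, \citet{even2025perm} treated latent permutations and named model \eqref{eq:model} as a possible future application. We handle the permutation by a different argument, based on the cumulant formula of \citet{good1975}.

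\subsection{Notation and organization}
Write $[d]=\{1,\ldots,d\}$, and let $\one$ be the all-ones vector. For a matrix, $\|\cdot\|$ is the spectral norm, while $\|\cdot\|_F$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are the entrywise $\ell_2$, $\ell_1$ and $\ell_\infty$ norms. The mode-$a$ unfolding of a tensor is the $d\times d^{m-1}$ matrix whose columns are the mode-$a$ fibers, and $\times_aP$ multiplies each of these fibers by $P$. We set $(\Theta\circ\pi)(i_1,\ldots,i_m)=\Theta(\pi(i_1),\ldots,\pi(i_m))$ and $\MSE(\Theta_1,\Theta_2)=d^{-m}\|\Theta_1-\Theta_2\|_F^2$. Constants, including those in $\lesssim$ and $\asymp$, depend only on $(m,\alpha,L)$. We always assume that $d$ exceeds such a constant. \emph{With high probability} means with probability at least $1-Cd^{-2}$.

Section~\ref{sec:model} specifies the model, and Section~\ref{sec:smoother} introduces a convex set of smoothers. Sections~\ref{sec:upper} and~\ref{sec:lower} present the estimator and the lower bound. Section~\ref{sec:disc} discusses what remains open. The Appendix contains the proofs and extensions.

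\section{Smooth tensor model with unknown permutation}\label{sec:model}
Fix $m\geq2$. In the \emph{sub-Gaussian model}, the entries of $\tE$ in \eqref{eq:model} are independent and satisfy $\bbE\exp(t\tE(\omega))\leq\exp(t^2/2)$ for all $t\in\bbR$ and $\omega\in[d]^m$. Their distributions may differ, so independent binary observations are covered. In the \emph{Gaussian model}, they are independent $N(0,1)$ variables.

\begin{defn}[$\alpha$-H\"older smoothness]
Let $\alpha,L>0$ and $\ell=\lceil\alpha-1\rceil$. The class $\tF(\alpha,L)$ consists of the functions $f\colon[0,1]^m\to\bbR$ whose partial derivatives of order $\ell$ satisfy
\[
\sum_{|\kappa|=\ell}\frac{1}{\kappa!}|\nabla_\kappa f(x)-\nabla_\kappa f(y)|\leq L\|x-y\|_\infty^{\alpha-\ell}\quad\text{for all }x,y\in[0,1]^m.
\]
The tensors $\Theta$ that such functions generate through \eqref{eq:model} form the class $\tP(\alpha,L)$.
\end{defn}

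We keep $\ell=\lceil\alpha-1\rceil$ throughout and write $\Theta^\star=\Theta\circ\pi$ for the target. In the Gaussian model, every estimator has worst-case error $\gtrsim\Rate(d)$ with probability bounded away from zero \citep[Theorem 2]{lee2021smooth}.

\section{Block-wise polynomial smoothers}\label{sec:smoother}
If $\pi$ were known, we could cut each mode into $k$ blocks and project every fiber onto the block-wise polynomials of degree $\ell$. This projection has trace of order $k$ and entrywise $\ell_1$ norm of order $d$. Both properties are convex constraints, and neither refers to the order of the indices.

\begin{defn}[Admissible smoothers]\label{def:C}
For a positive integer $k$, put $r=128(\ell+1)^2k$ and
\[
\tC(k,\ell)=\left\{P\in\bbR^{d\times d}\colon\ 0\preceq P\preceq I,\ \ P\one=\one,\ \ \|P\|_1\leq16(\ell+1)d,\ \ P_{ii}=\frac rd\text{ for all }i\right\}.
\]
\end{defn}

The constant diagonal will make the estimator insensitive to unequal noise variances. A polynomial projection usually has a nonconstant diagonal, but it can be corrected without increasing its bias.

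\begin{prop}[Approximation by an admissible smoother]\label{prop:approx}
Let $\Theta\in\tP(\alpha,L)$ and $k\leq d/(576(\ell+1)^2)$. For each unfolding $M$ of $\Theta\circ\pi$, there is $P^\circ\in\tC(k,\ell)$ such that
\[
\frac{1}{d^m}\langle I-P^\circ,MM^T\rangle\leq\frac{L^2}{k^{2\alpha}}.
\]
\end{prop}

Since $(I-P)^2\preceq I-P$ on $\tC(k,\ell)$, the quantity $\langle I-P,MM^T\rangle$ dominates the squared bias $\|(I-P)M\|_F^2$. It is also affine in $P$, so its empirical version is easy to minimize.

\section{Polynomial-time estimation via semidefinite smoothing}\label{sec:upper}
The estimator has two stages.
\begin{enumerate}
\item \textbf{Learning stage.} For each $a\in[m]$, let $Y_a$ be the mode-$a$ unfolding of $\tY$. Find $\hat P_a\in\tC(k,\ell)$ with
\begin{equation}\label{eq:sdp}
\langle Y_aY_a^T,\hat P_a\rangle\geq\max_{P\in\tC(k,\ell)}\langle Y_aY_a^T,P\rangle-1.
\end{equation}
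\item \textbf{Smoothing stage.} Return $\hat\Theta^{\textup{SDP}}=\tY\times_1\hat P_1\times_2\cdots\times_m\hat P_m$.
\end{enumerate}

Problem \eqref{eq:sdp} is a semidefinite program. Within the affine space given by its equality constraints, $\tC(k,\ell)$ contains the Frobenius ball of radius $1/d$ around $tI+(1-t)\one\one^T/d$, where $t=(r-1)/(d-1)$. The ellipsoid method therefore finds $\hat P_a$ in time polynomial in the input size \citep{grotschel1988}.

\begin{thm}[Estimation error without monotonicity]\label{thm:upper}
Consider the sub-Gaussian model with any $\Theta\in\tP(\alpha,L)$ and any permutation $\pi$. Take $k=\lceil d^{m/(m+2\alpha)}\rceil$ if $\alpha<\alpha_2$, and $k=\lceil d^{m/(4\alpha+2)}\rceil$ otherwise. With high probability,
\begin{equation}\label{eq:three}
\MSE(\hat\Theta^{\textup{SDP}},\Theta^\star)\lesssim
\underbrace{\frac{L^2}{k^{2\alpha}}}_{\textup{approximation}}+\underbrace{\frac{k^m}{d^m}}_{\textup{smoothed noise}}+\underbrace{\min\left\{\frac{k}{d^{m/2}},\sqrt{\frac{\log d}{d^{m-1}}}\right\}}_{\textup{learning the smoothers}}.
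\end{equation}
Consequently, on the same event,
\begin{equation}\label{eq:final}
\MSE(\hat\Theta^{\textup{SDP}},\Theta^\star)\lesssim
\begin{cases}
d^{-2m\alpha/(m+2\alpha)}, & \alpha<\alpha_1,\\
d^{-(m-1)/2}\sqrt{\log d}, & \alpha_1\leq\alpha<\alpha_2,\\
d^{-m\alpha/(2\alpha+1)}, & \alpha\geq\alpha_2.
\end{cases}
\end{equation}
\end{thm}

The last term of \eqref{eq:three} reflects two ways of measuring the noise in $Y_aY_a^T$. The trace of $P$ pairs with the spectral norm of that noise and gives $k/d^{m/2}$. The $\ell_1$ constraint pairs with its largest entry and gives a bound that does not grow with $k$. The second bound creates the plateau between $\alpha_1$ and $\alpha_2$.

\begin{rmk}[Efficient minimax estimation]
For $m=2,3,4,5$, the threshold $\alpha_1$ equals $1/3$, $3/4$, $6/5$, $5/3$. It grows like $m/2$, so every fixed smoothness level admits a polynomial-time minimax estimator once the order is large enough. For Lipschitz tensors, the minimax rate $d^{-2m/(m+2)}$ is attained for all $m\geq4$.
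\end{rmk}

\begin{rmk}[Distinct permutations and other designs]
The proof treats the modes separately, so it allows a different permutation on each mode. When the noise variances are equal, the grid can also be replaced by arbitrary design points; see Appendix~\ref{app:ext}.
\end{rmk}

\section{Computational limits via low-degree polynomials}\label{sec:lower}
An estimator has \emph{degree at most $D$} if each of its entries is a polynomial of degree at most $D$ in the entries of $\tY$. Failure at polylogarithmic degree is a standard form of evidence for computational hardness \citep{schramm2022,luo2024}. We work under one prior with a single signal amplitude, and the polynomial may depend on that prior. The bound therefore does not come from any difficulty of adapting to an unknown scale.

\subsection{A smooth block prior with a random core}
Put
\[
K_0=d^{\frac12\wedge\frac{m}{4\alpha+2}},\qquad q=\lceil d/K_0\rceil,\qquad K=d/q.
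\]
Then $K_0/2\leq K\leq K_0$, and so
\begin{equation}\label{eq:K}
1\leq K\leq\sqrt d,\qquad K^{2\alpha+1}\leq d^{m/2},\qquad Kd^{-m/2}\asymp\Barr(d).
\end{equation}
Fix a nonzero $\psi\in C^\infty(\bbR)$, supported in $[1/4,3/4]$, with $|\psi|\leq1$ and $\psi(1-t)=-\psi(t)$. Define a block label and a weight on $[0,1]$ by
\[
z(x)=1\vee\lceil Kx\rceil,\qquad w(x)=\sum_{a\in\bbZ,\ 1\leq a\leq K}\psi\left(Kx-a+1-\frac{1}{2q}\right).
\]
The $a$th summand is supported inside the block $\{z=a\}$. Let $S$ be a symmetric array with one independent uniform sign for each multiset of $m$ labels. The prior draws $\pi$ uniformly, independently of $S$, and sets
\begin{equation}\label{eq:prior}
f(x_1,\ldots,x_m)=\lambda\,S(z(x_1),\ldots,z(x_m))\prod_{a=1}^mw(x_a),\qquad \lambda^2=\frac{c_0K}{D^{m+2}d^{m/2}}.
\end{equation}
A diagonal core would put signal on a fraction $K^{1-m}$ of the entries. The random core puts signal of the same amplitude on a constant fraction, at the same cost in H\"older norm. This is the source of the improvement over \citet{luo2024}.

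\subsection{The lower bound}
\begin{thm}[Low-degree lower bound on the fixed grid]\label{thm:lower}
Let $m\geq2$ and $\alpha,L>0$, and let $c_0>0$ be a sufficiently small constant. For every integer $1\leq D\leq d^{1/4}/(2m)$, the function \eqref{eq:prior} always lies in $\tF(\alpha,L)$. In the Gaussian model, every estimator $\hat\Theta$ of degree at most $D$ satisfies
\begin{equation}\label{eq:lower}
\bbE\,\MSE(\hat\Theta,\Theta^\star)\geq(1-o(1))\,\bbE\,\MSE(0,\Theta^\star)\asymp\frac{\Barr(d)}{D^{m+2}}.
\end{equation}
The expectations are over the prior and the noise, and $o(1)\to0$ as $d\to\infty$, uniformly in $D$ and $\hat\Theta$.
\end{thm}

Under this prior, low-degree polynomials are asymptotically no better than the zero estimator. For polylogarithmic $D$ and $\alpha\geq\alpha_1$, the bound \eqref{eq:lower} matches \eqref{eq:final} up to logarithmic factors. For $\alpha<\alpha_1$, the minimax bound already matches \eqref{eq:final} for all estimators.

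\begin{rmk}[Phase transitions]
The ratio $\Barr(d)/\Rate(d)$ grows polynomially exactly when $\alpha>\alpha_1$. Between $\alpha_1$ and $\alpha_2$, extra smoothness improves the statistical exponent and leaves the computational exponent unchanged. Beyond $\alpha_2$, the computational exponent increases again and tends to $m/2$, the value found for analytic tensors by \citet{lee2023high}. For example, at $(m,\alpha)=(3,1)$ the computational and statistical rates are $d^{-1}$ and $d^{-6/5}$. At $(3,3)$ they are $d^{-9/7}$ and $d^{-2}\log d$.
\end{rmk}

\begin{rmk}[H\"older graphons]
\citet{xu2018} and \citet{luo2024} left open whether efficient graphon estimators can beat the spectral rate $d^{-2\alpha/(2\alpha+1)}$. Theorem~\ref{thm:graph} shows that low-degree polynomials cannot improve this exponent when $\alpha\geq1/2$, and that $\hat\Theta^{\textup{SDP}}$ does improve it when $\alpha<1/2$.
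\end{rmk}

\section{Conclusion and Discussions}\label{sec:disc}
We have given a polynomial-time upper bound and a low-degree lower bound with the same exponent, for every tensor order and every smoothness level. Below $\alpha_1$, monotonicity is unnecessary for efficient minimax estimation. Above $\alpha_1$, the lower bound indicates that some additional structure is needed.

Theorem~\ref{thm:lower} does not rule out all polynomial-time algorithms, and broad versions of the low-degree conjecture have counterexamples \citep{buhai2025}. We also do not claim that $\hat\Theta^{\textup{SDP}}$ is itself a low-degree polynomial. A reduction from a standard hard problem that reaches $\Barr(d)$ would be valuable. Other open points are the exact logarithmic factors and a data-driven choice of $(k,\ell)$. Our study is theoretical, and we have not examined the numerical performance of the estimator.

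\appendix
\section*{Appendix}
Appendix~\ref{app:main} proves the results of the main text, and Appendix~\ref{app:ext} extends them. The supporting lemmas are proved in Appendix~\ref{app:tech}.

\section{Proofs of main theorems}\label{app:main}

\subsection{Proof of Proposition~\ref{prop:approx}}
\begin{proof}
The set $\tC(k,\ell)$ is invariant under simultaneous permutation of rows and columns, and $MM^T$ does not depend on the order of the columns of $M$. We may therefore take $\pi$ to be the identity.

Split $[d]$ into $k$ consecutive blocks whose sizes differ by at most one. Each size lies in $[d/(2k),2d/k]$, and the design points of a block span an interval of length at most $1/k$. Let $H$ be the orthogonal projection onto the vectors that are polynomials of degree at most $\ell$ on each block. Taylor's theorem in one coordinate approximates every column of $M$ by such a vector, with entrywise error at most $Lk^{-\alpha}$. Hence
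\begin{equation}\label{eq:taylor}
\langle I-H,MM^T\rangle=\|(I-H)M\|_F^2\leq L^2d^mk^{-2\alpha}.
\end{equation}
It suffices to find $P^\circ\in\tC(k,\ell)$ with $P^\circ\succeq H$.

\paragraph{The diagonal of $H$ is small.} Put $s=(\ell+1)^2$. Identify a block of size $n$ with the points $j/n$, $j\in[n]$, and note that $n\geq288s$. Let $g$ be a polynomial of degree at most $\ell$ with $\max_{[0,1]}|g|=1$. Markov's inequality for polynomials gives $|g'|\leq2\ell^2$ on $[0,1]$. Thus $|g|\geq1/2$ on a subinterval of length $1/(4s)$, which contains at least $n/(4s)-1\geq n/(8s)$ of the points. The diagonal entry of $H$ at the $i$th point of the block is
\[
\max_g\frac{g(i/n)^2}{\sum_jg(j/n)^2}\leq\frac{32s}{n}\leq h,\qquad\text{where } h:=\frac{64sk}{d}=\frac{r}{2d}\leq\frac19.
\]

\paragraph{Equalizing the diagonal.} Let $Q=I-H$ and $B_{ij}=Q_{ij}^2$. Since $H$ is a projection, $B_{ii}=(1-H_{ii})^2$ and $\sum_{j\neq i}B_{ij}=H_{ii}-H_{ii}^2$. Every row of $B-I$ therefore has absolute sum at most $3h\leq1/3$.

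Define $y_i=2h-H_{ii}\in[h,2h]$. By the Neumann series, the system $Bt=y$ has a solution with $\|t-y\|_\infty\leq\|y\|_\infty/2\leq h$. In particular, $0\leq t_i\leq1$. Set
\[
P^\circ=H+Q\diag(t)Q.
\]
Then $H\preceq P^\circ\preceq I$, $P^\circ\one=\one$, and $P^\circ_{ii}=H_{ii}+(Bt)_i=r/d$.

Finally, $P^\circ$ is block diagonal. A block $P'$ of size $n$ satisfies
\[
\|P'\|_1\leq n\|P'\|_F\leq n\sqrt{\tr P'}\leq n\sqrt{2r/k}=16(\ell+1)n.
\]
Summing over the blocks shows that $P^\circ\in\tC(k,\ell)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
In the sub-Gaussian model, every fixed tensor $\mathcal T$ satisfies
\begin{equation}\label{eq:subg}
\bbE\exp\langle\tE,\mathcal T\rangle\leq\exp(\|\mathcal T\|_F^2/2).
\end{equation}
We need two lemmas on the noise. The second is uniform over the smoothers, which lets both stages of the estimator use the same data.

\begin{lem}[Noise in an unfolding]\label{lem:gram}
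Let $Z$ be an unfolding of $\tE$, and put $W=ZZ^T-\bbE ZZ^T$.
\begin{enumerate}
\item[(a)] Under \eqref{eq:subg}, for any fixed $R\in\bbR^{d^{m-1}\times d}$ with orthonormal columns, $\|ZR\|\lesssim\sqrt d$ with high probability.
\item[(b)] In the sub-Gaussian model, $\bbE ZZ^T$ is diagonal. With high probability, $\|W\|\lesssim d^{m/2}$ and $\|W\|_\infty\lesssim\sqrt{d^{m-1}\log d}$.
\end{enumerate}
\end{lem}

\begin{lem}[Noise after smoothing]\label{lem:smooth}
Assume \eqref{eq:subg}, and let $k$ be as in Proposition~\ref{prop:approx}. Define
\[
\Xi=\sup_{P_1,\ldots,P_m\in\tC(k,\ell)}\|\tE\times_1P_1\cdots\times_mP_m\|_F^2.
\]
With high probability, $\Xi\lesssim k^m+dk$. If $m=2$, then also $\Xi\lesssim k^2+d^{3/2}\sqrt{\log d}$ with high probability.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The chosen $k$ is $o(d)$, so Proposition~\ref{prop:approx} applies. Let $M_a$ be the mode-$a$ unfolding of $\Theta^\star$, and put $b_a(P)=\langle I-P,M_aM_a^T\rangle$. Each $\hat P_a$ is a contraction. Applying the smoothers one at a time gives
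\[
\|\Theta^\star-\Theta^\star\times_1\hat P_1\cdots\times_m\hat P_m\|_F\leq\sum_a\|(I-\hat P_a)M_a\|_F\leq\sum_ab_a(\hat P_a)^{1/2}.
\]
Therefore
\begin{equation}\label{eq:decomp}
\|\hat\Theta^{\textup{SDP}}-\Theta^\star\|_F^2\leq2m\sum_ab_a(\hat P_a)+2\Xi.
\end{equation}

Fix a mode and drop its subscript. Let $P^\circ$ be given by Proposition~\ref{prop:approx}, and put $\Delta=\hat P-P^\circ$. The diagonal of $\Delta$ is zero, so $\langle\bbE ZZ^T,\Delta\rangle=0$. Expanding \eqref{eq:sdp} with $Y=M+Z$ yields
\begin{equation}\label{eq:basic}
b(\hat P)\leq b(P^\circ)+1+\langle W,\Delta\rangle+2\langle Z,\Delta M\rangle.
\end{equation}

\paragraph{Quadratic term.} The nuclear norm of $\Delta$ is at most $2r$, and $\|\Delta\|_1\leq32(\ell+1)d$. By Lemma~\ref{lem:gram}(b),
\begin{equation}\label{eq:eta}
|\langle W,\Delta\rangle|\lesssim\eta:=\min\left\{kd^{m/2},\ d^{(m+1)/2}\sqrt{\log d}\right\}.
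\end{equation}

\paragraph{Linear term.} Choose a deterministic $R\in\bbR^{d^{m-1}\times d}$ with orthonormal columns such that $M=MRR^T$. Let $H,H'$ be any orthogonal projections of rank $r$. The matrix $(H-H')MR$ has rank at most $2r$ and Frobenius norm at most $b(H)^{1/2}+b(H')^{1/2}$. Thus
\begin{align*}
2\langle Z,(H-H')M\rangle&\leq2\sqrt{2r}\,\|ZR\|\left(b(H)^{1/2}+b(H')^{1/2}\right)\\
&\leq\tfrac12b(H)+\tfrac12b(H')+8r\|ZR\|^2.
\end{align*}
The first and last expressions are affine in $(H,H')$. Every $P$ with $0\preceq P\preceq I$ and $\tr P=r$ is a convex combination of rank-$r$ projections, because its eigenvalue vector is a convex combination of binary vectors with $r$ ones. The inequality between these two expressions thus holds for $(\hat P,P^\circ)$ as well.

Substitute it in \eqref{eq:basic} and use Lemma~\ref{lem:gram}(a) to get $b(\hat P)\lesssim b(P^\circ)+\eta+dk$. By \eqref{eq:decomp} and Lemma~\ref{lem:smooth},
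\[
\|\hat\Theta^{\textup{SDP}}-\Theta^\star\|_F^2\lesssim L^2d^mk^{-2\alpha}+k^m+\eta+dk.
\]
If $m\geq3$, then $dk\leq\eta$. If $m=2$ and $\alpha\geq1/2$, then $k\leq\lceil\sqrt d\rceil$ and again $dk\lesssim\eta$. This proves \eqref{eq:three} in both cases.

\paragraph{The case $m=2$ and $\alpha<1/2$.} Here $\eta=d^{3/2}\sqrt{\log d}$, and we bound the linear term differently. The entries of $M_0=M-M_{11}\one\one^T$ are at most $L$ in absolute value. By \eqref{eq:subg} and a union bound, $\|ZM_0^T\|_\infty\lesssim\sqrt{d\log d}$ with high probability. Since $\Delta\one=0$,
\[
|\langle Z,\Delta M\rangle|=|\langle ZM_0^T,\Delta\rangle|\leq\|ZM_0^T\|_\infty\|\Delta\|_1\lesssim\eta.
\]
Now \eqref{eq:decomp}--\eqref{eq:eta} and the second bound in Lemma~\ref{lem:smooth} give \eqref{eq:three}.

\paragraph{Evaluating the bound.} For $\alpha<\alpha_2$, the first two terms in \eqref{eq:three} have order $d^{-2m\alpha/(m+2\alpha)}$, and the third is at most $d^{-(m-1)/2}\sqrt{\log d}$. Moreover, $2m\alpha/(m+2\alpha)<(m-1)/2$ if and only if $\alpha<\alpha_1$.

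For $\alpha\geq\alpha_2$, we have $k^{-2\alpha}\asymp kd^{-m/2}\asymp d^{-m\alpha/(2\alpha+1)}$. Also $k\lesssim\sqrt d$, so $k^m/d^m\lesssim d^{-m/2}$. This proves \eqref{eq:final}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
We write $\cum$ for the joint cumulant and use the following published result.

\begin{lem}[{\citealp[Theorems 2.2 and 2.7]{schramm2022}}]\label{lem:sw}
Let $\theta\in\bbR^N$ be a bounded random vector, and let $\xi$ be a bounded function of $\theta$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] Given $\theta$, the vector $Y$ is $N(\theta,I)$. Put $\sigma^2=1$.
\item[(b)] We have $\theta\in[\tau_0,\tau_1]^N$ with $0<\tau_0<\tau_1<1$, and given $\theta$ the $Y_j$ are independent $\textup{Bernoulli}(\theta_j)$. Put $\sigma^2=\tau_0(1-\tau_1)$.
\end{enumerate}
Then every polynomial $g$ of degree at most $D$ satisfies
\[
\bbE(g(Y)-\xi)^2\geq\bbE\xi^2-\sum_{t=0}^D\frac{1}{t!\,\sigma^{2t}}\sum_{j_1,\ldots,j_t\in[N]}\cum(\xi,\theta_{j_1},\ldots,\theta_{j_t})^2.
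\]
\end{lem}
The original sums run over multisets in (a) and over sets in (b). Passing to ordered tuples gives the factor $1/t!$, and in (b) it only adds nonnegative terms to the sum.

Put $x_i=\pi(i)/d$. For $\omega=(i_1,\ldots,i_m)$, we have $\Theta^\star(\omega)=\lambda X_\omega$, where
\[
X_\omega=S(z(x_{i_1}),\ldots,z(x_{i_m}))\prod_{a=1}^mw(x_{i_a}).
\]
The next lemma is the main step of the lower bound.

\begin{lem}[Cumulants of the random-core prior]\label{lem:cum}
Let $\omega_1,\ldots,\omega_p\in[d]^m$, with repetitions allowed. Suppose that they contain $v\leq d^{1/4}$ distinct indices in total. Then $\cum(X_{\omega_1},\ldots,X_{\omega_p})=0$ for odd $p$. For $p=2n$,
\[
|\cum(X_{\omega_1},\ldots,X_{\omega_p})|\leq\left(e^2m!\,p^{3/2}\right)^p\,d^{(mn-v)/2}\,K^{-(n-1)}.
\]
The same holds if $x_1,\ldots,x_d$ are instead i.i.d.\ uniform on $[0,1]$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
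The function \eqref{eq:prior} is a sum of smooth bumps with disjoint supports. Its derivatives of order $j\leq\ell+1$ are bounded by $C\lambda K^j$. For $|\kappa|=\ell$, it follows that
\[
|\nabla_\kappa f(x)-\nabla_\kappa f(y)|\leq C\lambda K^\ell\min\{1,K\|x-y\|_\infty\}\leq C\lambda K^\alpha\|x-y\|_\infty^{\alpha-\ell}.
\]
By \eqref{eq:K}, $\lambda^2K^{2\alpha}\leq c_0$. Hence $f\in\tF(\alpha,L)$ when $c_0$ is small.

Fix $\omega_1$ with $m$ distinct indices. Both $K$ and $q$ tend to infinity, so the average of $w^2$ over the grid tends to $\int\psi^2$. Sampling $m$ grid points with and without replacement differ by $O(1/d)$ in total variation. Therefore
\begin{equation}\label{eq:second}
\bbE X_{\omega_1}^2\to\mu:=\left(\int\psi^2\right)^m>0.
\end{equation}

Apply Lemma~\ref{lem:sw}(a) with $\theta=\lambda X$ and $\xi=X_{\omega_1}$, and call the subtracted sum $\Sigma$. Put $p=t+1\leq2D$. Every tuple in the sum has $v\leq mp\leq d^{1/4}$ distinct indices, so Lemma~\ref{lem:cum} applies and only even $p=2n$ contribute.

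For given $v$, there are at most $d^{v-m}v^{m(p-1)}$ choices of $(\omega_2,\ldots,\omega_p)$. The factor $d^v$ cancels against the square of the cumulant bound. Using $\sum_{v\leq mp}v^{m(p-1)}\leq(mp)^{mp}$ and $1/(p-1)!\leq(2e/p)^p$, we obtain
\[
\frac{1}{(p-1)!}\sum_{\omega_2,\ldots,\omega_p}\cum(X_{\omega_1},\ldots,X_{\omega_p})^2\leq(C_1p^{m+2})^{2n}\left(\frac{d^m}{K^2}\right)^{n-1},
\]
where $C_1$ depends only on $m$. Consequently,
\begin{equation}\label{eq:Sigma}
\Sigma\leq\lambda^2\sum_{1\leq n\leq D}\left(C_1(2n)^{m+2}\right)^2\left(C_1(2D)^{m+2}\frac{\lambda^2d^{m/2}}{K}\right)^{2(n-1)}.
\end{equation}
The expression in the last parentheses equals $2^{m+2}C_1c_0$, which is at most $1/2$ for small $c_0$. The series is then bounded by a constant, and $\Sigma\lesssim\lambda^2\lesssim d^{-(m-1)/2}$.

Thus $\bbE(\hat\Theta(\omega_1)-\Theta^\star(\omega_1))^2\geq(\mu-o(1))\lambda^2$. The entries with distinct indices form a fraction $1-O(1/d)$ of the tensor, so the same lower bound holds for $\bbE\,\MSE(\hat\Theta,\Theta^\star)$. Since $|X_\omega|\leq1$, \eqref{eq:second} also gives $\bbE\,\MSE(0,\Theta^\star)=(\mu+o(1))\lambda^2$. Finally, $\lambda^2\asymp D^{-(m+2)}\Barr(d)$ by \eqref{eq:K}.
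\end{proof}

\section{Extension to general designs and random graphs}\label{app:ext}
We now take $\Theta^\star(i_1,\ldots,i_m)=f(x_{i_1},\ldots,x_{i_m})$, where $f\in\tF(\alpha,L)$ and the points $x_i\in[0,1]$ are unobserved.

\begin{thm}[General designs]\label{thm:design}
Replace the constraints $P_{ii}=r/d$ in Definition~\ref{def:C} by $\tr P=r$. If the sub-Gaussian noise entries have a common variance, then Theorem~\ref{thm:upper} holds for every fixed design. Theorem~\ref{thm:lower} holds for the i.i.d.\ uniform design.
\end{thm}

\begin{proof}
Cut $[0,1]$ into $k$ equal intervals. Let $H$ project onto the vectors $(g(x_i))_{i\in[d]}$ for which $g$ is a polynomial of degree at most $\ell$ on each interval. Then \eqref{eq:taylor} holds. After sorting the indices, $H$ is block diagonal with blocks of rank at most $\ell+1$. Hence $\tr H\leq r$ and $\|H\|_1\leq\sqrt{\ell+1}\,d$.

Choose $t\in[0,1]$ so that $P^\circ=(1-t)H+tI$ has trace $r$. This matrix is feasible and satisfies $P^\circ\succeq H$, which replaces Proposition~\ref{prop:approx}. Beyond fixing the trace, the diagonal constraints were used only to get $\langle\bbE ZZ^T,\Delta\rangle=0$. That identity still holds, because $\bbE ZZ^T$ is now a multiple of $I$.

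For the lower bound, Lemma~\ref{lem:cum} covers the uniform design, and \eqref{eq:second} holds by independence. The rest of the proof is unchanged.
\end{proof}

In the \emph{graphon model}, $m=2$ and $f\in\tF(\alpha,L)$ is symmetric with values in $[0,1]$. Given the design, we observe independent edges $Y_{ij}=Y_{ji}\sim\textup{Bernoulli}(f(x_i,x_j))$ for $i<j$, and $Y_{ii}=0$. The MSE is averaged over the off-diagonal entries.

\begin{thm}[H\"older graphons]\label{thm:graph}
Consider the graphon model.
\begin{enumerate}
\item[(a)] Let $\alpha<1/2$. For every design, the estimator of Theorem~\ref{thm:upper} satisfies, with high probability,
\[
\MSE(\hat\Theta^{\textup{SDP}},\Theta^\star)\lesssim d^{-\frac{2\alpha}{1+\alpha}}+\sqrt{\frac{\log d}{d}}.
\]
\item[(b)] Let $\alpha>0$ and $1\leq D\leq d^{1/4}/4$. Take the i.i.d.\ uniform design, and let the graphon be $1/2$ plus the function \eqref{eq:prior}, with $c_0$ sufficiently small. Every estimator of degree at most $D$ satisfies
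\[
\bbE\,\MSE(\hat\Theta,\Theta^\star)\gtrsim D^{-4}\left(d^{-\frac12}\wedge d^{-\frac{2\alpha}{2\alpha+1}}\right).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(a) Condition on the design. Let $M=\bbE Y$, which is $\Theta^\star$ with its diagonal set to zero, and let $Z=Y-M$. We check the inputs to the proof of Theorem~\ref{thm:upper}, with $M$ as the signal.

The entries of $M$ lie in $[0,1]$, so those of $M_0$ are bounded by $1$. Hoeffding's lemma gives \eqref{eq:subg}. The matrix $\bbE Z^2$ is diagonal with entries at most $d$, so Lemma~\ref{lem:gram}(a) gives $\|W\|\leq\|Z\|^2+d\lesssim d$. Each entry of $W$ is a sum of at most $d$ independent, bounded, centered variables, so $\|W\|_\infty\lesssim\sqrt{d\log d}$ with high probability.

For the approximation, sort the design points and form $k$ consecutive blocks whose sizes differ by at most one. Build $H$ and $P^\circ$ as in Proposition~\ref{prop:approx}, with $\ell=0$. The diameters $\delta_j$ of the blocks satisfy $\sum_j\delta_j\leq1$. Since $2\alpha<1$, Jensen's inequality gives
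\[
\|(I-H)\Theta^\star\|_F^2\leq\frac{2L^2d^2}{k}\sum_{j=1}^k\delta_j^{2\alpha}\leq2L^2d^2k^{-2\alpha}.
\]
Hence $b(P^\circ)\leq\|(I-H)M\|_F^2\leq4L^2d^2k^{-2\alpha}+2d$. The last term is absorbed by $\eta$, and the proof of Theorem~\ref{thm:upper} applies.

(b) The edge probabilities are $1/2+\lambda X_{(i,j)}\in[1/4,3/4]$. Cumulants of order at least two are unchanged by adding constants. Use Lemma~\ref{lem:sw}(b) with $\sigma^2=1/16$ and the polynomial $(\hat\Theta_{ij}-1/2)/\lambda$. This replaces $\lambda^2$ by $16\lambda^2$ in \eqref{eq:Sigma}. After decreasing $c_0$, the proof of Theorem~\ref{thm:lower} gives the claim.
\end{proof}

\section{Technical lemmas}\label{app:tech}

\begin{proof}[Proof of Lemma~\ref{lem:gram}]
Take a $1/4$-net of the unit sphere of $\bbR^d$ with at most $9^d$ points.

For (a), $\|ZR\|$ is at most twice the maximum of $u^TZRu'$ over pairs of net points. Each of these variables is sub-Gaussian with variance proxy $1$ by \eqref{eq:subg}, and a union bound gives the claim.

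For (b), independence shows that $\bbE ZZ^T$ is diagonal. Each entry of $W$, and each form $u^TWu$ with $u$ a unit vector, is a sum over the $d^{m-1}$ columns of $Z$. The summands are independent and centered, with bounded sub-exponential norm. By Bernstein's inequality, such a sum has absolute value at most $C(\sqrt{d^{m-1}t}+t)$ with probability at least $1-2e^{-t}$. Take $t=4\log d$ for the entries and $t=4d$ for the net points, and use $\|W\|\leq2\max_u|u^TWu|$ over the net.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
We begin with a standard quadratic-form bound \citep[see][]{hsu2012}. Let $T$ be a fixed linear map with singular values $s_i\leq1$, and let $g$ be an independent standard Gaussian vector. By \eqref{eq:subg},
\[
\bbE e^{\|T\tE\|_F^2/4}=\bbE e^{\langle g,T\tE\rangle/\sqrt2}\leq\bbE e^{\|T^*g\|_F^2/4}=\prod_i(1-s_i^2/2)^{-1/2}\leq e^{\|T\|_F^2/2}.
\]
Therefore
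\begin{equation}\label{eq:quad}
\bbP\left(\|T\tE\|_F^2>2\|T\|_F^2+4t\right)\leq e^{-t}.
\end{equation}

\paragraph{First bound.} The norm $\|\tE\times_1P_1\cdots\times_mP_m\|_F$ is convex in each $P_a$, and each $P_a$ is a convex combination of rank-$r$ projections. Hence
\[
\sqrt\Xi\leq\Lambda:=\sup\left\{\|\tE\times_1U_1^T\cdots\times_mU_m^T\|_F\colon U_a\in\bbR^{d\times r},\ \|U_a\|\leq1\right\}.
\]
The spectral unit ball of $\bbR^{d\times r}$ has a $1/(2m)$-net of size at most $(1+4m)^{dr}$. Replacing the $U_a$ by net points one at a time changes the norm by at most $\Lambda/2$ in total. So $\Lambda$ is at most twice the maximum over the net. For fixed net points, $T=U_1^T\otimes\cdots\otimes U_m^T$ has $\|T\|\leq1$ and $\|T\|_F^2\leq r^m$. A union bound in \eqref{eq:quad}, with $t=Cdr$, gives $\Xi\lesssim r^m+dr$.

\paragraph{Second bound.} Let $m=2$ and $A=16(\ell+1)d$. We use Maurey's sampling argument. Given $P\in\tC(k,\ell)$, consider the random matrix that equals $A\,\mathrm{sign}(P_{ij})e_ie_j^T$ with probability $|P_{ij}|/A$, and zero with the remaining probability. The average of $J$ independent copies has mean $P$ and mean squared Frobenius error at most $A^2/J$.

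All such averages lie in one set of at most $(2d^2+1)^J$ matrices. Thus $\tC(k,\ell)$ is covered by that many Frobenius balls of radius $A/\sqrt J$, and it contains a $2A/\sqrt J$-net of at most that size.

Moving $P_1$ and $P_2$ to the net changes $\|P_1\tE P_2\|_F$ by at most $4A\|\tE\|/\sqrt J$, and $\|\tE\|\lesssim\sqrt d$ by Lemma~\ref{lem:gram}(a). On the net, apply \eqref{eq:quad} with $\|P_1\otimes P_2\|_F^2\leq r^2$ and $t=CJ\log d$. With high probability,
\[
\Xi\lesssim r^2+J\log d+d^3/J.
\]
The choice $J=\lceil d^{3/2}/\sqrt{\log d}\rceil$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cum}]
Odd cumulants vanish because $S$ and $-S$ have the same law. Let $p=2n$, and let $V$ be the set of indices occurring in $\omega_1,\ldots,\omega_p$. Products and multisets over $u\in\omega_j$ count indices with multiplicity.

Let $\nu$ be the uniform law on $\{1/d,\ldots,d/d\}$ for the grid design, and on $[0,1]$ for the i.i.d.\ design. In both cases,
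\begin{equation}\label{eq:nu}
\nu(z=a)\leq\frac1K\quad\text{and}\quad\int_{\{z=a\}}w\,d\nu=0\qquad\text{for every label }a.
\end{equation}
Indeed, on the $q$ grid points of a full block, $w$ takes the values $\psi((j-1/2)/q)$, $j\in[q]$, and these cancel in pairs. Likewise $\int\psi=0$. On a final incomplete block, $w$ is zero.

\paragraph{Step 1: independent copies.} Take independent copies $(S^s,(x_u^s)_{u\in V})$ of the latent variables, indexed by $s\in\bbZ_p$. Let $X_\omega^s$ be the resulting entries, and let $\zeta$ be a primitive $p$th root of unity. The formula of \citet{good1975} reads
\begin{equation}\label{eq:good}
\cum(X_{\omega_1},\ldots,X_{\omega_p})=\frac1p\sum_{\rho\colon[p]\to\bbZ_p}\zeta^{\sum_j\rho(j)}\,\bbE\prod_{j=1}^pX_{\omega_j}^{\rho(j)}.
\end{equation}
To verify it, expand each moment into cumulants. A partition $\tA$ of $[p]$ contributes only when $\rho$ is constant on its parts. Its total coefficient is $p^{-1}\prod_{A\in\tA}\sum_s\zeta^{s|A|}$, which is $1$ for the one-part partition and $0$ otherwise.

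\paragraph{Step 2: expanding the signs and the permutation.} Let $\beta_j$ be the $j$th cumulant of a uniform sign. It vanishes for odd $j$. Also $|\beta_j|\leq(j-1)!$, because $\beta_2=1$ and $\sum_j|\beta_j|/(j-1)!=\tan1<2$.

Given the design points, the moment-cumulant formula shows that the product of signs in \eqref{eq:good} has expectation
\[
\sum_{\tA}\prod_{A\in\tA}\beta_{|A|}I_A.
\]
Here $\tA$ ranges over the partitions of $[p]$ into parts of even size on which $\rho$ is constant. The factor $I_A$ is the indicator that the multisets $\{z(x_u^{\rho(j)})\colon u\in\omega_j\}$ agree for all $j\in A$. Note that $|\tA|\leq n$.

For the grid design, each copy $(x_u^s)_{u\in V}$ is a sample without replacement. With respect to independent draws from $\nu$, all the copies together have density
\begin{equation}\label{eq:density}
\gamma^p\prod_{s\in\bbZ_p}\prod_{u\in V}\Big(1-\sum_{u'\in V,\ u'<u}\mathbb I\{x_{u'}^s=x_u^s\}\Big),\qquad\gamma=\prod_{j=0}^{v-1}\left(1-\frac jd\right)^{-1}\leq e.
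\end{equation}
To see this, note that every factor is $1$ if no value repeats within a copy. Otherwise, the factor at the first repetition in that copy is $0$.

Expanding \eqref{eq:density} gives $\gamma^p\sum_F(-1)^{|F|}I_F$. The sum runs over the sets $F$ of edges $\{(u',s),(u,s)\}$ on $V\times\bbZ_p$ in which each $(u,s)$ has at most one neighbor with $u'<u$. The factor $I_F$ is the indicator that the design points agree along every edge of $F$. Each $F$ is a forest, since the largest vertex of a cycle would have two smaller neighbors. For the i.i.d.\ design, take $\gamma=1$ and only $F=\emptyset$. We arrive at
\begin{equation}\label{eq:expand}
\cum(X_{\omega_1},\ldots,X_{\omega_p})=\frac{\gamma^p}{p}\sum_{\rho,\tA,F}\zeta^{\sum_j\rho(j)}(-1)^{|F|}\Big(\prod_{A\in\tA}\beta_{|A|}\Big)T(\rho,\tA,F),
\end{equation}
where
\[
T(\rho,\tA,F)=\bbE_\nu\Big[I_F\prod_{A\in\tA}I_A\prod_{j=1}^p\prod_{u\in\omega_j}w(x_u^{\rho(j)})\Big],
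\]
and under $\bbE_\nu$ all the $x_u^s$ are independent with law $\nu$.

\paragraph{Step 3: disconnected terms cancel.} Associate with $(\tA,F)$ a hypergraph $\Gamma$ on $V$. For each $A\in\tA$, it has a hyperedge $V_A$ made of all indices in the tuples $\omega_j$, $j\in A$. For each edge $\{(u',s),(u,s)\}$ of $F$, it has the edge $\{u',u\}$.

Fix a proper subset $V_0$ of $V$. Consider the terms of \eqref{eq:expand} for which $V_0$ is the component of $\Gamma$ containing $\min V$. If there are any, then each $\omega_j$ lies entirely inside or entirely outside $V_0$. The number $p_0$ of tuples inside satisfies $0<p_0<p$.

Add $1$ to $\rho(j)$ for these $p_0$ tuples, and add $1$ to the copy index of each edge of $F$ over $V_0$. This is a bijection of the terms under consideration, and it preserves $\tA$ and $|F|$. It preserves $T$ too, because it only renames $x_u^s$ as $x_u^{s+1}$ for $u\in V_0$. It multiplies the phase by $\zeta^{p_0}\neq1$. These terms therefore sum to zero, and we may restrict \eqref{eq:expand} to connected $\Gamma$.

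\paragraph{Step 4: indices that occur once.} The tuples have $2mn$ coordinates in total. Hence at least $2(v-mn)$ indices occur exactly once. Suppose that such an index $u$ occurs in $\omega_j$ and that no edge of $F$ touches any copy of $u$. As a function of $x_u^{\rho(j)}$, the integrand of $T$ is then $w$ times a function of $z$, so $T=0$ by \eqref{eq:nu}. Each edge of $F$ touches two indices. Every nonzero term thus has
\begin{equation}\label{eq:leaves}
|F|\geq v-mn.
\end{equation}

\paragraph{Step 5: the size of a connected term.} Since $|w|\leq1$, we have $|T|\leq\bbP_\nu(I_F\prod_AI_A=1)$. Pick a representative $j_A$ in each part $A$. If $I_A=1$, then for each other $j\in A$ some bijection between the coordinates of $\omega_j$ and those of $\omega_{j_A}$ preserves labels. There are at most $(m!)^p$ choices for all these bijections together. Fix one choice.

Form a graph on $V\times\bbZ_p$ from the edges of $F$ and the label equalities required by the chosen bijections. Extend $F$ to a spanning forest of this graph, using $g$ label edges. Integrate out the leaves of this forest one at a time. An edge of $F$ contributes a factor $1/d$, and a label edge contributes at most $1/K$ by \eqref{eq:nu}. So all the equalities hold with probability at most $d^{-|F|}K^{-g}$.

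Project the graph to $V$, and let $c$ be the number of components of the projection. The projected spanning forest has the same components, so $c\geq v-|F|-g$. Now contract these components in $\Gamma$. The edges coming from $F$ collapse. Each $V_A$ meets at most $m$ components, namely those of the coordinates of $\omega_{j_A}$. The result is a connected hypergraph on $c$ vertices with at most $n$ hyperedges, each of size at most $m$. Therefore $c\leq1+(m-1)n$, which gives
\[
g\geq(v-mn)+(n-1)-|F|.
\]
Using $1\leq K\leq\sqrt d$ and \eqref{eq:leaves}, we conclude that
\begin{align}
|T|&\leq(m!)^p\,d^{-|F|/2}\left(\frac{K}{\sqrt d}\right)^{|F|}K^{-(v-mn)-(n-1)}\notag\\
&\leq(m!)^p\,d^{-|F|/2}\,d^{(mn-v)/2}K^{-(n-1)}.\label{eq:T}
\end{align}

\paragraph{Step 6: summation.} In $F$, each of the $pv$ vertices chooses either no smaller neighbor or one of fewer than $v$. Since $v^2\leq\sqrt d$,
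\[
\sum_Fd^{-|F|/2}\leq\left(1+\frac{v}{\sqrt d}\right)^{pv}\leq e^p.
\]
Each $\tA$ is compatible with at most $p^{n}$ maps $\rho$. Counting the permutations of $[p]$ by their cycles gives
\[
\sum_\tA\prod_{A\in\tA}|\beta_{|A|}|\leq\sum_\tA\prod_{A\in\tA}(|A|-1)!\leq p!\leq p^p.
\]
Substituting these bounds, \eqref{eq:T} and $\gamma\leq e$ into \eqref{eq:expand} proves the lemma.
\end{proof}

\end{document}
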